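\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\UU}{\mathbb U}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ind}{\mathop{\perp\!\!\!\perp}\nolimits}

\begin{document}

\title{Equationality is not a one-variable property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq1$ we construct an $\omega$-stable theory in which all formulae $\varphi(x;y)$ with $|x|\leq n$ are Boolean combinations of equations, while some formula with $|x|=n+1$ is not. In particular, a $1$-equational theory need not be equational. These theories have no proper cycle of types of any length, which answers a question of Martin-Pizarro and Ziegler. Each is a reduct of an equational theory, which answers a question of Junker.
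\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a complete theory. Following Srour (see \cite{PS84}), call a partitioned formula $\varphi(x;y)$ an \emph{equation} if no model of $T$ has an infinite strictly descending chain of finite intersections of sets $\varphi(x,b)$. The theory is \emph{$n$-equational} if each formula $\varphi(x;y)$ with $|x|=n$ and $y$ arbitrary is equivalent to a Boolean combination of equations in the same variables. It is \emph{equational} if this holds for all $n$.

Equational theories are stable, and few counterexamples to the converse are known. Hrushovski and Srour \cite{HS89} obtained the first by colouring the free pseudospace \cite{BP00}. Sela \cite{Se12} showed that non-abelian free groups are not equational, and M\"uller and Sklinos \cite{MS17} extended this to free products. Martin-Pizarro and Ziegler \cite{MPZ21} traced the failure in these examples to \emph{proper cycles} of types (Definition \ref{D:arrow}). For each $k\geq2$ they built an $\omega$-stable theory whose shortest proper cycle of real types has length $k$. Thus all these examples have proper cycles, and all of them already fail to be $1$-equational. To our knowledge, the following questions have remained open.
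\begin{enumerate}
\item Is every $1$-equational theory equational? See \cite[Section 2]{MS17} and \cite[Section 2]{MPZ21}.
\item Is every theory without proper cycles equational? See \cite[Section 2]{MPZ21}.
\item Is every reduct of an equational theory equational? See \cite[Question 3.10]{Ju00} and \cite[Section 2.1]{CM22}.
\end{enumerate}
A single construction answers all three in the negative.

\begin{maintheorem}
For every $n\geq1$ there is a complete one-sorted $\omega$-stable theory $T_n$ of Lascar rank at most $\omega$ such that:
\begin{enumerate}
\item $T_n$ is $n$-equational, but not $(n+1)$-equational;
\item neither $T_n$ nor $T_n^{\mathrm{eq}}$ has a proper cycle of types;
\item $T_n$ is a reduct of an equational $\omega$-stable theory.
\end{enumerate}
\end{maintheorem}

The idea of a line with exceptional incidences is due to Hrushovski and Srour, and that of raising the colour by one at each exception comes from \cite{MPZ21}. We add two ingredients. First, our colours are the integers, with both ends meeting in a single limit colour. This defeats all equations without closing a cycle. Second, we replace the pseudospace, which has rank $\omega^2$, by a structure governed by a predimension in the manner of Hrushovski \cite{Hr93}. Colours are attached to pairs of $(n+1)$-tuples, and the weights are chosen so that a tuple of length $n$ has too little dimension to change a colour.

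\section{Equations and ranks}

We recall what we need from \cite{MPZ21}, which builds on \cite{PS84,JL01}. Types in this section are complete and over $\emptyset$.

\begin{definition}\label{D:arrow}
Write $p(x;y)\to q(x;y)$ if there is a sequence $(a_i,b_i)_{i\in\N}$ such that $(a_i,b_j)$ realises $p$ for $i<j$ and $(a_i,b_i)$ realises $q$ for all $i$. A \emph{proper cycle} is a sequence $p_0\to\dots\to p_{k-1}\to p_0$ of $k\geq2$ distinct types. A theory without proper cycles is \emph{indiscernibly acyclic}.
\end{definition}

By compactness, $\to$ is a closed relation on the space of types.

\begin{fact}[{\cite[Corollaries 2.7, 3.5 and 2.14]{MPZ21}}]\label{F:arrow}\
\begin{enumerate}
\item A formula $\varphi(x;y)$ is an equation if and only if $\varphi\in p$ and $p\to q$ always imply $\varphi\in q$.
\item If $T$ is stable and $p\to q$, there are a set $C$ and realisations $(a,b)$ of $p$ and $(a',b)$ of $q$ such that $a\ind_Cb$, and $a$ and $a'$ have the same strong type over $C$.
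\item If $T$ is totally transcendental and indiscernibly acyclic, then $T^{\mathrm{eq}}$ is indiscernibly acyclic.
\end{enumerate}
\end{fact}

Fix $x$ and $y$. Suppose that $\rho$ assigns to each type $p(x;y)$ a \emph{rank} in some well-ordered set, such that $p\to q$ implies $\rho(q)\leq\rho(p)$. Call a formula $\varphi$ \emph{$\gamma$-closed} if all types containing it have rank at most $\gamma$, and $\varphi\in q$ whenever $\varphi\in p$, $p\to q$ and $\rho(q)=\gamma$.

\begin{lemma}\label{L:criterion}
Assume that every type $p$ contains a $\rho(p)$-closed formula, and that any two distinct types of the same rank $\gamma$ are separated by a $\gamma$-closed formula. Then every formula $\varphi(x;y)$ is a Boolean combination of equations.
\end{lemma}

\begin{proof}
We show by induction on $\gamma$ that each $\gamma$-closed formula $\varphi$ implies an equation $\psi$ such that all types containing $\psi\wedge\neg\varphi$ have rank less than $\gamma$. The set
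\[K=\{q\mid \varphi\notin q\text{ and }p\to q\text{ for some }p\ni\varphi\}\]
is compact and consists of types of rank less than $\gamma$. By induction, each $q\in K$ contains an equation all of whose types have rank less than $\gamma$. Finitely many of these equations cover $K$. Their disjunction with $\varphi$ is the required $\psi$, by Fact \ref{F:arrow}(1).

Now let $p\neq q$ with $\gamma=\rho(p)\leq\rho(q)$. Exchanging $p$ and $q$ if necessary when the ranks agree, we find a $\gamma$-closed formula in $p\setminus q$. The associated equation also lies in $p\setminus q$. So equations separate types, and compactness finishes the proof.
\end{proof}

\section{A blank forest}

Fix $n\geq1$ and put $w=n+1$.

\begin{definition}\label{D:forest}
A \emph{forest} has three possibly empty sorts, of \emph{points}, \emph{flags} and \emph{lines}. Each flag $f$ \emph{lies on} a line $\lambda f$. It has a \emph{label} $\zeta f$, which is a $w$-tuple of points, a \emph{partner} flag $\mu f$ and a \emph{successor} flag $\sigma f$. We require:
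\begin{enumerate}
\item $\mu\mu f=f\neq\mu f$, $\lambda\mu f=\lambda f$ and $\zeta\sigma f=\zeta f$.
\item The flags $\sigma f$ and $\sigma\mu f$ are distinct, lie on the same line and are not partners.
\item For each pair $\{f,\mu f\}$, draw an \emph{arc} from $\lambda f$ to $\lambda\sigma f$. The resulting graph on the lines has no loops, multiple edges or cycles, even when orientation is ignored.
\end{enumerate}
\end{definition}

Forests form an elementary class. The \emph{flags of the arc} in (3) are $f$, $\mu f$, $\sigma f$ and $\sigma\mu f$. A \emph{tree} is a connected component of the graph. Two flags belong to the same \emph{thread} if $\sigma^if=\sigma^jf'$ for some $i,j\geq0$. A thread has a label, lies in one tree, and \emph{passes through} the lines of its flags.

\begin{lemma}\label{L:threads}\
\begin{enumerate}
\item A thread has at most one flag on each line. The lines through which it passes form a subtree, and each arc of this subtree has flags $f$ and $\sigma f$ in the thread.
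\item If two distinct threads have a common line, there is exactly one common line $\ell$ on which their flags are not partners. Every other common line has an arc to $\ell$.
\item Three distinct threads have at most one common line.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $f\neq f'$ lie on the same line and $\sigma^if=\sigma^jf'$. The two directed paths have the same ends, so they coincide and $i=j\geq1$. Hence $f$ and $f'$ are partners. But then $\sigma f$ and $\sigma f'$ are distinct and determine different arcs, a contradiction. The rest of (1) follows, because a thread is connected by $\sigma$-steps.

The common lines of two threads form a subtree. By (1), their flags are partners at the tail of any arc of this subtree, hence not partners at its head. Conversely, if they are partners on a line, the arc they determine belongs to the subtree. So each line of the first kind has exactly one outgoing and no incoming arc in the subtree, while a line of the second kind has no outgoing arc. This gives (2). Finally, only two threads run along a given arc, which gives (3).
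\end{proof}

Let $\Sk(M)$ be the set of all points, trees and threads of a forest $M$. Give them the weights
\[\text{point: }1,\qquad\text{tree: }2w-1,\qquad\text{thread: }-w,\]
and let $\delta(S)$ be the total weight of a finite set $S$. A \emph{skeleton} is a subset of $\Sk(M)$ which contains, with each thread, its tree and the points of its label. Let $\K$ be the class of forests in which all finite skeletons have non-negative weight. A skeleton $S$ is \emph{self-sufficient} if $\delta(S'\setminus S)\geq0$ for every finite skeleton $S'$.

Skeletons are closed under unions and intersections, and $\delta$ is additive. This gives the following standard facts (cf.\ \cite{Hr93}).

\begin{remark}\label{R:delta}
Let $M\in\K$ and let $S$ be self-sufficient.
\begin{enumerate}
\item Finite intersections and unions of chains of self-sufficient skeletons are self-sufficient.
\item If $S'$ minimises $\delta(S'\setminus S)$ among the finite skeletons containing a given finite set, then $S\cup S'$ is self-sufficient.
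\item If $S'$ is a finite skeleton with $\delta(S'\setminus S)\leq0$, then $S\cup S'$ is self-sufficient, and $\delta(S'\setminus S'')\leq0$ for every skeleton $S''\supset S$.
\item The threads outside $S$ whose trees belong to $S$ have \emph{fresh} labels: all entries of all these labels are distinct and lie outside $S$. Adding some of these threads to $S$, with their labels, gives a self-sufficient skeleton.
\end{enumerate}
\end{remark}

For a finite tuple $a$ of points in $M\in\K$, let $d(a)$ be the least weight of a finite skeleton containing $a$. The skeletons attaining it are self-sufficient. There is a least one, $\sk(a)$, and it lies in every self-sufficient skeleton containing $a$. Since $2w-1>w$, each tree of $\sk(a)$ has at least two threads in $\sk(a)$.

\begin{definition}
A \emph{frame} is a subset $W$ of a forest, closed under $\lambda$ and $\zeta$, which contains the flags of all arcs on the path between any two of its lines that lie in the same tree. Its skeleton $\Sk(W)$ consists of its points and of the trees and threads meeting it. The frame is \emph{strong} if $\Sk(W)$ is self-sufficient. We write $A\leq M$ if $A$ is both a substructure and a strong frame.

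A map from $W$ to a forest is a \emph{homomorphism} if it preserves sorts, commutes with $\lambda$ and $\zeta$, and preserves the relations $\mu f=f'$ and $\sigma f=f'$ between flags of $W$. It is an \emph{embedding} if it is injective and also preserves their negations. An \emph{isomorphism} is an embedding onto a frame.
\end{definition}

\begin{remark}\label{R:frames}\
\begin{enumerate}
\item If a thread meets a frame $W$, then by Lemma \ref{L:threads}(1) all its flags on lines of $W$ belong to $W$, and they are connected by $\sigma$-steps inside $W$. Hence a homomorphism $g$ induces a map $\bar g$ on $\Sk(W)$, and isomorphic frames have isomorphic skeletons.
\item If $W\subset A\leq M$, then $W$ is a strong frame of $A$ if and only if it is a strong frame of $M$. Unions of chains of strong frames are strong.
\item Every finite skeleton $S$ is contained in the skeleton of a finite frame: choose a line in each tree and a flag in each thread, connect the lines by finitely many arcs, and add labels. Apart from $S$, this only adds threads in trees of $S$ and their labels.
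\item Let $N$ be a strong frame, possibly empty, in $M\in\K$. The same procedure and Remark \ref{R:delta}(2),(4) show that every finite set lies in a strong frame $N\cup V$ with $V$ finite. By iteration, every set $D$ lies in a strong elementary substructure of size at most $|D|+\aleph_0$.
\end{enumerate}
\end{remark}

Trees and threads are not definable, so we must compare skeletons in elementarily equivalent forests. Call an embedding of a finite frame $W$ \emph{spread} if lines from different trees are sent to lines at distance greater than $4|W|$, possibly infinite. This is a first-order condition on the image.

\begin{lemma}\label{L:spread}
If $g$ is a spread embedding of a finite frame $W$ in a forest, then $\delta(\bar gS)\leq\delta(S)$ for every skeleton $S\subset\Sk(W)$.
\end{lemma}

\begin{proof}
Let $S$ have $k$ trees and $m$ threads, and let $\bar gS$ have $k'$ trees and $m'$ threads. Form a bipartite graph $G$ on the trees of $S$ and the threads of $\bar gS$, where each thread $t$ of $S$ gives an edge from its tree to $\bar gt$. The restriction of $g$ to a single tree, together with the labels, is an isomorphism of frames. So $G$ has no multiple edges.

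Suppose $G$ has a cycle. Then there are distinct threads $t_1,\dots,t_r$, with $2\leq r\leq|W|$, and images $Y_1,\dots,Y_r$ of distinct components of $W$, such that $t_i$ meets $Y_i$ and $Y_{i+1}$, indices modulo $r$. Take a path along $t_1$ from $Y_1$ to $Y_2$. It is contained in the connected set formed by the $Y_i$ and the lines of $t_2,\dots,t_r$. At most $|W|$ of its lines lie in the $Y_i$. By Lemma \ref{L:threads}(2), at most three lie on each $t_i$ with $i\geq2$. So its length is less than $4|W|$, a contradiction.

Thus $G$ is acyclic. It has at least $k'$ components, so $m\leq k+m'-k'$. As $g$ is injective on points,
\[\delta(S)-\delta(\bar gS)=(2w-1)(k-k')-w(m-m')\geq0.\qedhere\]
\end{proof}

Together with Remark \ref{R:frames}(3), this yields:

\begin{cor}\label{C:open}
The class $\K$ is closed under elementary equivalence. If $d(a)\leq m$, then $a$ satisfies a formula which implies $d(x)\leq m$ in every member of $\K$.
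\end{cor}

\section{A coloured forest}

Now give each line a \emph{colour} in $\Z\cup\{-\infty,+\infty\}$, such that
\[\operatorname{colour}(\lambda\sigma f)=\operatorname{colour}(\lambda f)+1,\]
where $\pm\infty+1=\pm\infty$. We use two languages. The language $\LL^+$ has a predicate for ``colour at least $i$'' for each $i\in\Z$. The language $\LL$ only has a predicate for ``colour $i$'' for each $i\in\Z$, so in $\LL$ the two infinite colours merge into one colour $\infty$. Everything up to and including Proposition \ref{P:arrow} holds for both languages. From now on forests are coloured, and maps preserve colours unless they are called \emph{blank}.

\begin{lemma}\label{L:amalgam}
Let $A,B\in\K$ intersect in a common substructure $N$, which is strong in $A$ and a frame in $B$. Then $A\cup B\in\K$ and $B\leq A\cup B$.
\end{lemma}

\begin{proof}
Each tree of $A$ meets $N$ in a connected set or not at all. So the union creates no cycles and joins no two trees of $B$. The same holds for threads. Hence $\Sk(A\cup B)$ is the disjoint union of $\Sk(A)$ and $\Sk(B)$ over $\Sk(N)$. For a finite skeleton $S$ we get $\delta(S\setminus\Sk(B))=\delta((S\cap\Sk(A))\setminus\Sk(N))\geq0$, which proves both claims.
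\end{proof}

There are two further ways to extend a forest in $\K$.
\begin{enumerate}
\item[(a)] Put a new pair of partners on a given line. Put their successors on a new line of the next colour, give these successors new partners, and continue in this way for $\omega$ steps. Every new thread receives a fresh label.
\item[(b)] Given two distinct flags on a line which are not partners, add a new line of the preceding colour, carrying two partners whose successors are the given flags.
\end{enumerate}
In both cases the skeleton gains only threads with fresh labels, so we obtain a strong extension in $\K$.

Start with an infinite set of points. Repeat $\omega$ times the following: perform (a) and (b) wherever possible, and use Lemma \ref{L:amalgam} to attach copies of all countable members of $\K$, in all possible ways, along their finite strong sets of points. The union $M_0$ lies in $\K$ and has these properties.
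\begin{enumerate}
\item[(R1)] Every line carries infinitely many flags. Any two distinct flags on a line which are not partners equal $\sigma f$ and $\sigma\mu f$ for infinitely many $f$.
\item[(R2)] There is an infinite set $I$ of points with $d(a)=|a|$ for all tuples $a$ of distinct elements of $I$.
\item[(R3)] Let $E\in\K$ be countable, $c\leq E$ a finite set of points, and $D\subset M_0$ finite. Every injection of $c$ into the points of $M_0$ extends to an isomorphism of $E$ onto a frame, such that neither the image of $E\setminus c$ nor any tree meeting this image contains an element of $D$.
\end{enumerate}
Property (R3) resembles the semigenericity of Baldwin and Shelah \cite{BS97}, in that the image of $c$ need not be strong.

We carry out this construction in $\LL^+$. Every $\LL$-forest expands to an $\LL^+$-forest, so the $\LL$-reduct of $M_0$ has the same properties. Let $T^+$ and $T$ be the complete theories of $M_0$ in $\LL^+$ and $\LL$, and let $\UU$ be a monster model of either.

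By Corollary \ref{C:open}, we have $\UU\in\K$, and (R2) holds in $\UU$ for a set $I$ which is not small. Property (R1) is elementary. The conclusion of (R3) asks for a realisation of a partial type, and the satisfiability of each finite part of it, for all parameters, is expressed by a sentence. So (R3) holds in $\UU$ for all small sets $D$.

\begin{prop}\label{P:extension}
Let $B\in\K$ be small and let $W$ be a strong frame of $B$. Every isomorphism $g$ of $W$ onto a strong frame of $\UU$ extends to an isomorphism of $B$ onto a strong substructure of $\UU$.
\end{prop}

\begin{proof}
Using (a), assume that every line of $B$ carries a flag. By Zorn's lemma it suffices, when $W\neq B$, to extend $g$ to a larger strong frame with strong image.

\emph{Case 1: a flag $f\notin W$ lies on a line of $W$.} By Remark \ref{R:frames}(1) its thread does not meet $W$, so its label is fresh and $W\cup\{f\}\cup\zeta f$ is strong. No $\sigma$-relation links $f$ to $W$. If $\mu f\in W$, put $f^*=\mu g(\mu f)$. Otherwise choose $f^*$ on $g(\lambda f)$ with $f^*,\mu f^*\notin gW$, by (R1) and saturation. In both cases $f^*\notin gW$, and the same observations apply to $f^*$. Map $f$ to $f^*$ and $\zeta f$ to $\zeta f^*$.

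\emph{Case 2: Case 1 fails, and an arc joins a line $\ell\notin W$ to a line of $W$.} This is the only arc between $\ell$ and $W$, and two of its flags lie in $W$. Adding $\ell$ and the other two flags gives a frame with the same skeleton. Its only new $\mu$- and $\sigma$-relations are those within the arc. It therefore suffices to find a corresponding arc in $\UU$ whose other end lies outside $gW$; the colour of that end is then forced. If the arc leaves $\ell$, use (R1) and saturation. If it enters $\ell$ and is determined by $f\in W$, take the arc of $gf$. Its head is not in $gW$, since otherwise $\sigma gf\in gW$ and hence $\sigma f\in W$.

In the remaining cases, $W$ contains all lines and flags of every tree it meets. There is a point $z\in B\setminus W$. Indeed, otherwise some tree outside $W$, with two of its threads, would have weight $-1$ over $\Sk(W)$.

\emph{Case 3: $W\cup\{z\}$ is strong.} We need a point outside $gW$ whose addition leaves $gW$ strong. If there is none, each $u\in I$ lies in a finite skeleton $S_u$ with $\delta(S_u\setminus\Sk(gW))\leq0$. As $gW$ is small, infinitely many $S_u$ have the same intersection with $\Sk(gW)$. This intersection lies in a finite self-sufficient $S\subset\Sk(gW)$. By Remark \ref{R:delta}(3), the union of $S$ with any finite number of these $S_u$ has weight at most $\delta(S)$. This contradicts (R2).

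\emph{Case 4: $W\cup\{z\}$ is not strong.} Then there is a finite skeleton $S\ni z$ with $\delta(S\setminus\Sk(W))=0$. We may discard from $S$ the trees and threads which meet $W$. Take a finite frame for $S$ as in Remark \ref{R:frames}(3), and let $E$ be its closure under all functions. Then $E$ is a countable frame. The skeleton $\Sk(W)\cup S$ is self-sufficient, and $\Sk(W\cup E)$ arises from it by adding threads with fresh labels. Hence $W\cup E$ is strong and $c=E\cap W$ is a finite set of points. Also $c\leq E$, since $W$ is strong.

Apply (R3) to $g|_c$ with $D=gW$. This extends $g$ to an isomorphism on $W\cup E$. The skeleton of the image arises from $\Sk(gW)$ by a chain of finite extensions of weight $0$, so it is self-sufficient.
\end{proof}

\begin{theorem}\label{T:types}
Every isomorphism between small strong frames of $\UU$ is elementary. The theories $T$ and $T^+$ are $\omega$-stable.
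\end{theorem}

\begin{proof}
By Remark \ref{R:frames}(4) and Proposition \ref{P:extension}, these isomorphisms form a back-and-forth system, and each extends to an isomorphism of substructures. Let $N\leq\UU$ be countable. Every element lies in a strong frame $N\cup V$ with $V$ finite. Up to isomorphism over $N$, such a frame is described by finitely many function values and colours. So there are only countably many types over $N$.
\end{proof}

From now on, a \emph{strong model} is a small strong elementary substructure of $\UU$.

\begin{cor}\label{C:forking}
Let $A,B\leq\UU$ be small and contain a strong model $N$. If $A\ind_NB$, then $A\cap B=N$ and $A\cup B\leq\UU$.
\end{cor}

\begin{proof}
For any small $B'\leq\UU$ containing $N$, Lemma \ref{L:amalgam} and Proposition \ref{P:extension} give a copy $A'$ of $A$ over $N$ with $A'\cap B'=N$ and $A'\cup B'\leq\UU$. By Theorem \ref{T:types}, these conditions determine $\tp(A'/B')$. If $N\subset B''\leq B'$, then $A'\cup B''\leq A'\cup B'$ by Lemma \ref{L:amalgam}. So these types form a global $N$-invariant extension of $\tp(A/N)$. By stability, it is the unique non-forking extension.
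\end{proof}

\begin{cor}\label{C:rank}
The type of a point has Lascar rank at most $\omega$.
\end{cor}

\begin{proof}
It suffices to consider types over strong models $N$. Call a point $z\notin N$ generic if $N\cup\{z\}$ is strong. There is only one generic type over $N$, and as above its generic extensions do not fork. So it suffices to show that every non-generic $z$ has finite rank over $N$.

Call a finite set $V$ \emph{tight} over $N$ if $N\cup V$ is a strong frame, its skeleton has weight $0$ over $\Sk(N)$, and it contains $\sigma f$ whenever it contains $f$ and $\mu f$. A non-generic $z$ lies in a finite skeleton of weight $0$ over $\Sk(N)$. Hence it lies in a tight set: build a frame as in Remark \ref{R:frames}(3),(4) and add the missing heads of arcs with their two flags, which are not partners.

Let $V$ be tight over $N$ and let $N'\supset N$ be a strong model. We claim that $N\cup V$ and $N'$ share a line in every tree $\tau$ which meets both. This is clear if $\tau$ meets $N$. Otherwise, the self-sufficient skeleton $\Sk(N\cup V)\cap\Sk(N')$ has weight $0$ over $\Sk(N)$, so it contains two threads of $\tau$. If the two frames had no common line in $\tau$, both threads would run along the whole path between them. Each frame would contain the flags of both threads on its end of the path. Applying $\sigma$ if necessary, each would contain the line of Lemma \ref{L:threads}(2), a contradiction.

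Thus $N'\cup V$ is a frame, and each of its arcs is an arc of $N'$ or of $N\cup V$. By Remark \ref{R:delta}(3), the set $V$ is tight over $N'$. If $V\cap N'\subset N$, no function links $V\setminus N$ with $N'\setminus N$, so Theorem \ref{T:types} determines $\tp(V/N')$. This must then be the non-forking extension of $\tp(V/N)$. Therefore forking decreases $|V\setminus N|$, and this number bounds the rank of $V$ over $N$.
\end{proof}

\section{Cores}

Let $a$ be a finite tuple of points of $\UU$ and put $S=\sk(a)$. We attach a finite subtree $Y_\tau$ to each tree $\tau\in S$.

Call $\tau$ \emph{thin} if it has exactly two threads in $S$ and these have a common line. In this case, let $Y_\tau$ consist of the line on which their flags are not partners.

If $\tau$ is not thin, let $Y_\tau$ be the least subtree meeting all threads of $S$ in $\tau$. It exists for the following reason. If these threads have a common line, it is unique by Lemma \ref{L:threads}(3). If not, take a minimal subtree meeting them all. For each of its leaves, some thread meets it only there. So each of its arcs separates two of the threads and belongs to every other such subtree.

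\begin{definition}
The \emph{core} $W(a)$ consists of the points of $S$, the lines of all $Y_\tau$, the flags of threads of $S$ on these lines, the flags of the arcs of all $Y_\tau$, and the labels of all these flags.
\end{definition}

The core is a finite strong frame, by Remark \ref{R:delta}(4), and automorphisms map cores to cores. By Theorem \ref{T:types}, we have $a\equiv a'$ if and only if some isomorphism $W(a)\to W(a')$ sends $a$ to $a'$.

\begin{lemma}\label{L:core}
If $a\subset B\leq\UU$, then $W(a)\subset B$.
\end{lemma}

\begin{proof}
We have $S\subset\Sk(B)$, so the lines of $B$ in $\tau\in S$ form a subtree meeting all threads of $S$ in $\tau$. If $\tau$ is not thin, this subtree contains $Y_\tau$. If $\tau$ is thin, it contains a common line of the two threads, because three pairwise intersecting subtrees have a common vertex. Applying $\sigma$ if necessary, it again contains $Y_\tau$. The required flags lie in $B$ by Remark \ref{R:frames}(1).
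\end{proof}

Let $l(a)$ be the number of lines of $W(a)$, and $r(a)$ the number of pairs $(f,f')$ of its flags with $f'\notin\{\mu f,\sigma f\}$. Define
\[\rho(a)=\bigl(d(a),\ |\sk(a)|,\ l(a),\ |W(a)|,\ r(a)\bigr)\in\N^5,\]
with the lexicographic order. This depends only on $\tp(a)$.

Let $g\colon W(a)\to\UU$ be a blank homomorphism. We say that $g$ \emph{folds} a thin tree if it sends its two flags in $W(a)$ to partners. Define $g^*$ to agree with $g$, except on folded trees, where $g^*f=\sigma gf$ and $g^*(\lambda f)=\lambda\sigma gf$. Then $g^*$ is also a blank homomorphism.

\begin{prop}\label{P:compare}
Suppose $\delta(\bar g\sk(a))\leq d(a)$, and put $a'=g(a)$. Then $\rho(a')\leq\rho(a)$. If equality holds, then $g^*$ is a blank isomorphism of $W(a)$ onto $W(a')$.
\end{prop}

\begin{proof}
We compare the five entries in turn, assuming at each stage that the earlier ones agree. Put $S=\sk(a)$ and $S'=\sk(a')$.

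First, $d(a')\leq\delta(\bar gS)\leq d(a)$. If equality holds, then $S'\subset\bar gS$, so $|S'|\leq|S|$. If these are equal too, then $\bar g$ is a bijection from $S$ to $S'$.

For a tree $\tau\in S$ with image $\tau'$, the subtree $gY_\tau$ now meets all threads of $S'$ in $\tau'$. Hence $|Y_{\tau'}|\leq|gY_\tau|\leq|Y_\tau|$, and $l(a')\leq l(a)$. Assume equality. Then $\tau$ is thin if and only if $\tau'$ is, since thin means having two threads and $|Y_\tau|=1$.

If $\tau$ is not thin, $g$ maps $Y_\tau$ isomorphically onto $Y_{\tau'}$. It maps the flags of arcs onto the flags of arcs. By Remark \ref{R:frames}(1), the image also contains all flags of threads of $S'$ on $Y_{\tau'}$. If $\tau$ is thin, $g^*$ sends its two flags to flags of the two threads of $S'$ in $\tau'$, which lie on one line and are not partners. These are the two flags of $W(a')$ in $\tau'$.

Thus $g^*$ maps $W(a)$ onto $W(a')$, and $|W(a')|\leq|W(a)|$. In case of equality, $g^*$ is a bijective homomorphism, so $r(a')\leq r(a)$. If these agree as well, $g^*$ creates no new relation and is an isomorphism.
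\end{proof}

Let $\theta_a(x)$ be the formula stating that some blank spread embedding of $W(a)$ sends $a$ to $x$. It holds of $a$. An embedding folds nothing, so Lemma \ref{L:spread} and Proposition \ref{P:compare} give:

\begin{cor}\label{C:theta}
If $\theta_a(a')$ holds, then $\rho(a')\leq\rho(a)$. In case of equality, every embedding witnessing $\theta_a(a')$ is a blank isomorphism onto $W(a')$.
\end{cor}

\section{Rising colours}

Let $T_n$ and $T_n^+$ be the theories of the sort of points, with a predicate for each relation that is $\emptyset$-definable in $T$, respectively in $T^+$. Then $T_n$ is a reduct of $T_n^+$. By Theorem \ref{T:types} and Corollary \ref{C:rank}, both are $\omega$-stable of Lascar rank at most $\omega$. For tuples of points, the types, the equations and the relation $\to$ are the same as in the three-sorted theories. In this section $x$ and $y$ are finite tuples of point variables.

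\begin{prop}\label{P:arrow}
If $p(x;y)\to q(x;y)$, then $\rho(q)\leq\rho(p)$. If equality holds, there is a blank isomorphism between the cores of realisations of $p$ and $q$ which respects the tuples and raises the colour of each line by $0$ or $1$. If in addition $|x|\leq n$, then $p=q$.
\end{prop}

\begin{proof}
Take $C$, $a$, $a'$ and $b$ as in Fact \ref{F:arrow}(2). Choose a strong model $N$ containing $C$ (in $N^{\mathrm{eq}}$) and independent from $aa'b$ over $C$. Then $a\ind_Nb$, and some automorphism $\alpha$ over $N$ sends $a$ to $a'$. Choose small strong substructures $A\supset Na$ and $B\supset Nb$, and move them by automorphisms so that $A\ind_NB$. By Corollary \ref{C:forking}, we have $A\cap B=N$ and $A\cup B\leq\UU$.

All functions are unary, so
\[g=\alpha|_A\cup\operatorname{id}_B\]
is a colour-preserving homomorphism on $A\cup B$. It sends $ab$ to $a'b$. By Lemma \ref{L:core}, it is defined on $W(ab)$.

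Let $S=\sk(ab)$, and let $S_A$, $S_B$ and $S_N$ be its intersections with the skeletons of $A$, $B$ and $N$. All three are self-sufficient. A tree or thread meeting both $A$ and $B$ also meets $N$, because $A\cup B$ is a frame and $A$ and $B$ are substructures. So $S_A\cup S_B=S$ and $S_A\cap S_B=S_N$. Since $\alpha S_A\cap S_B$ contains $S_N$, we get
\[\delta(\bar gS)=\delta(S_A)+\delta(S_B)-\delta(\alpha S_A\cap S_B)
\leq\delta(S_A)+\delta(S_B)-\delta(S_N)=d(ab).\]
Proposition \ref{P:compare} now gives the first two assertions, with the isomorphism $g^*$.

Suppose that $|x|\leq n$. It remains to show that $g$ folds no tree, for then $g^*$ preserves colours. Assume that it folds $\tau$, with flags $f,f'\in W(ab)$ and threads $t,t'$. The map $g$ is an embedding on each of $A$ and $B$, so we may assume $f\notin B$ and $f'\in B$. The common line of $f$ and $f'$ lies in $B$. By Remark \ref{R:frames}(1), the thread $t$ does not meet $B$.

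Hence $S_B\setminus\{\tau,t'\}$ is a skeleton containing $b$, and
\[d(b)\leq\delta(S_B)-(2w-1)+w=\delta(S_B)-n\leq d(ab)-n.\]
As $|a|\leq n$, the skeleton $\sk(b)\cup a$ has weight at most $d(ab)$. It therefore contains $S$. But then $t\in\sk(b)\subset\Sk(B)$, a contradiction.
\end{proof}

\begin{theorem}\label{T:positive}
The theory $T_n$ is $n$-equational. Both $T_n$ and $T_n^{\mathrm{eq}}$ are indiscernibly acyclic.
\end{theorem}

\begin{proof}
Let $|x|\leq n$ and let $(a,b)$ realise $p(x;y)$. By Corollary \ref{C:theta} and Proposition \ref{P:arrow}, every formula implying $\theta_{ab}$ is $\rho(p)$-closed. So Lemma \ref{L:criterion} applies.

Now let $x$ be arbitrary, and let $s(p)$ be the sum of the finite colours of the lines in the core of a realisation of $p$. Along a cycle of types, $\rho$ is constant. By Proposition \ref{P:arrow}, the sum $s$ never decreases along the cycle, so it is constant too. Hence the isomorphisms given by that proposition preserve colours, and all types in the cycle are equal. For $T_n^{\mathrm{eq}}$, use Fact \ref{F:arrow}(3).
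\end{proof}

\begin{theorem}\label{T:negative}
The theory $T_n$ is not $(n+1)$-equational.
\end{theorem}

\begin{proof}
Work in $\LL$, and let $i\in\Z\cup\{\infty\}$. Start with a single line of colour $i$, and apply operation (a) infinitely often to put pairs $f_j,\mu f_j$ on it, for $j\in\N$. By Proposition \ref{P:extension}, we may take the result to be a strong substructure of $\UU$. All its threads have fresh labels. So its tree, together with any two of its threads and their labels, is a self-sufficient skeleton of weight $2w-1$. This skeleton is $\sk$ of the two labels, as its proper subskeletons containing them have weight at least $2w$.

Put $a_j=\zeta f_j$ and $b_j=\zeta\mu f_j$. For $j\neq k$, the core of $a_jb_k$ consists of a line of colour $i$, two flags which are not partners, and $2w$ distinct points. Let $p_i(x;y)$ be the type determined by this core. Here $|x|=|y|=n+1$, and different colours give different types. The core of $a_jb_j$ has the same shape, but its line is $\lambda\sigma f_j$, of colour $i+1$. Therefore
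\[p_i\to p_{i+1}\quad\text{for all }i\in\Z.\]

We claim that $p_i$ converges to $p_\infty$ as $|i|$ tends to infinity. Let $(a,b)$ realise an accumulation point of the $p_i$. By saturation, $a$ and $b$ consist of $2w$ distinct points and label two flags which are not partners and lie on a line of colour $\infty$. By Corollary \ref{C:open}, we have $d(ab)\geq2w-1$. So this frame is strong, and $(a,b)$ realises $p_\infty$ by Theorem \ref{T:types}.

Suppose that an equation belongs to $p_i$ for some $i\in\Z$. By Fact \ref{F:arrow}(1), it belongs to $p_j$ for all $j\geq i$, hence to $p_\infty$. It then belongs to $p_j$ for all sufficiently negative $j$, and so to every $p_j$. Thus $p_0$ and $p_1$ contain the same equations. A formula separating them is not a Boolean combination of equations.
\end{proof}

The types $p_0$ and $p_1$ contain the same equations but lie on no common cycle. A formula separating them is constant along every cycle. So both local characterisations of equationality proposed at the end of \cite[Section 2]{MPZ21} fail as well.

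\begin{theorem}\label{T:expansion}
The theory $T_n^+$ is equational.
\end{theorem}

\begin{proof}
Work in $\LL^+$ and fix $x$ and $y$. Let $e$ be a tuple of points of length $|xy|$. Consider functions $u$ from the lines of $W(e)$ to $\Z\cup\{-\infty\}$ with $u(\ell)\leq\operatorname{colour}(\ell)$ for all $\ell$. Let $\theta_{e,u}$ state that $\theta_e$ has a witness $g$ with $\operatorname{colour}(g\ell)\geq u(\ell)$ for all $\ell$. This is an $\LL^+$-formula which holds of $e$.

It is $\rho(e)$-closed. Indeed, suppose $\theta_{e,u}\in p$, $p\to q$ and $\rho(q)=\rho(e)$. Then $\rho(p)=\rho(e)$, so the witness is a blank isomorphism onto a core for $p$, by Corollary \ref{C:theta}. Compose it with the isomorphism of Proposition \ref{P:arrow}. This lowers no colour, and an isomorphism of frames is spread. Hence $\theta_{e,u}\in q$.

Suppose that $e$ and $e'$ have the same rank and are separated by none of these formulae. There are only finitely many blank isomorphisms $W(e)\to W(e')$ sending $e$ to $e'$, and the functions $u$ form a directed set. So one isomorphism works for all $u$, that is, it lowers no colour. Likewise there is one in the opposite direction. Their composition permutes a finite set of lines without lowering any colour, so it preserves colours. Both isomorphisms then preserve colours, and $e\equiv e'$. Lemma \ref{L:criterion} concludes the proof.
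\end{proof}

Theorems \ref{T:positive}, \ref{T:negative} and \ref{T:expansion} together prove the theorem of the introduction.

\begin{remark}
Two colours suffice for part (1) of that theorem. With colours in $\Z/k\Z$, for $k\geq2$, all proofs up to and including Proposition \ref{P:arrow} are unchanged. The resulting theory is again $n$-equational, and the types $p_i$ now form a proper cycle of length $k$ with $|x|=n+1$.
\end{remark}

Our construction does not settle the case of finite rank, where we know of no example.

\begin{question}
Is every theory of finite Morley rank equational? Is every strongly minimal theory equational?
\end{question}

\end{document}
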